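\documentclass[10pt,reqno,oneside,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Nb}{\overline{N}}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\hilb}{hilb}
\DeclareMathOperator{\hdet}{hdet}
\DeclareMathOperator{\Tr}{Tr}
\setlist[enumerate]{label={\normalfont(\arabic*)},topsep=1pt,itemsep=1pt,leftmargin=30pt}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
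\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[Transvections and Taft actions]{Transvections and Actions of Taft Algebras on Artin--Schelter Regular Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Taft algebra actions on Cohen--Macaulay Artin--Schelter regular domains $A$ of any dimension which are generated in degree one. We prove that the skew primitive element $x$ satisfies a dichotomy: either Auslander's theorem holds for $x$, or $A$ is free over $A^x$ and $A^x$ is Artin--Schelter regular. In the second case we call $x$ a transvection, and we show that there are exactly two kinds of transvection. The same theorem applies to cyclic groups of order $p$ in characteristic $p$. Under further explicit hypotheses, we deduce versions of the theorems of Auslander and Watanabe for the whole Taft algebra. These results take the place of statements about semisimple Hopf actions which are known to fail for Taft algebras.
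\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $\kk$, of any characteristic.

Let a finite group $G$ act linearly and faithfully on a polynomial ring $A$ in characteristic $0$. Much of the structure of $A^G$ is governed by the reflections in $G$. The Shephard--Todd--Chevalley Theorem says that $A^G$ is regular exactly when they generate $G$. If there are none, then Auslander's Theorem identifies $A\# G$ with $\End_{A^G}(A)$, and Watanabe's Theorem says that $A^G$ is Gorenstein exactly when the determinant is trivial.

All three results have analogues for semisimple Hopf algebras acting on Artin--Schelter (AS) regular algebras. Kirkman, Kuzmanovich, and Zhang classified the quasi-reflections of quantum polynomial rings, finding a new ``mystic'' kind \cite{KKZ1}, and proved a Shephard--Todd--Chevalley Theorem for skew polynomial rings \cite{KKZ3}. Trivial homological determinant forces the invariant ring to be AS Gorenstein \cite{JZ,KKZ2}. Chan, Kirkman, Walton, and Zhang conjectured that it also forces the Auslander map to be bijective \cite[Conjecture 0.2]{CKWZ}. This has now been proved by Li and Zhu for PI algebras in characteristic $0$ \cite{LZ}, and by Sciandra in general \cite{Sc}.

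Without semisimplicity, most of what is known concerns particular algebras \cite{GWY,CG,CWZ,CGW}. The basic test case is the Taft algebra
\[
T=T_n=\kk\langle x,g\mid g^n-1,\ x^n,\ gx-\omega xg\rangle,\qquad \Delta(g)=g\otimes g,\quad \Delta(x)=g\otimes x+x\otimes 1,
\]
where $\omega$ is a primitive $n$th root of unity. Crawford, Gaddis, and Won \cite{CGW} determined its actions on down-up algebras. They found that the ring $A^x=\ker x$ is either a skew polynomial ring or a Gorenstein hypersurface, and that the matrices of $g$ and $x$ do not decide which. They also showed that trivial homological determinant implies neither the conclusion of Auslander's Theorem nor that of Watanabe's. On the positive side, Chen, Li, and Wu \cite{CLW} extended to non-semisimple Hopf algebras the sufficient condition of Bao, He, and Zhang \cite{BHZ} for the Auslander map to be bijective. This condition asks that a certain factor of the smash product have codimension at least two.

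We show that the dichotomy of \cite{CGW} is an instance of a general theorem, and use it to find what should replace the statements which fail. \emph{Throughout, $A$ is a noetherian AS regular domain of dimension $d$ and Gorenstein parameter $\ell$, which is Cohen--Macaulay and generated in degree one.}

\begin{defn}\label{def:taft}
A \emph{Taft derivation} of $A$ is a nonzero degree-preserving linear map $x\colon A\to A$, together with a graded automorphism $g$ and a scalar $\omega\in\kk^\times$, such that
\[
x(ab)=x(a)b+g(a)x(b),\qquad gx=\omega xg,\qquad x^n=0,
\]
where $n$ is the least positive integer with $1+\omega+\dots+\omega^{n-1}=0$. We call $x$ a \emph{transvection} if $x^{n-1}(A)\subseteq Au$ for some $u\in A_1$.
\end{defn}

An inner faithful homogeneous action of $T_n$ gives a Taft derivation. There are two more sources in characteristic $p$, both with $\omega=1$ and $n=p$: the map $x=g-1$ for a graded automorphism $g$ of order $p$, and a degree-preserving derivation with $x^p=0$. We write $A\langle x\rangle$ for the ring of operators on $A$ generated by $x$ and the left multiplications. Our first result is at once a Shephard--Todd--Chevalley Theorem and an Auslander Theorem.

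\begin{thm}[Theorem \ref{thm:dichotomy}]\label{intro:A}
For a Taft derivation $x$ of $A$, the following are equivalent:
\begin{enumerate}
\item $x$ is a transvection;
\item $A^x$ is a noetherian AS regular algebra;
\item $A$ is a free right $A^x$-module;
\item $A^x$ is a direct summand of $A$ as a right $A^x$-module;
\item the right $A^x$-module $A$ has a nonzero endomorphism of negative degree;
\item the Auslander map $A\langle x\rangle\to\End_{A^x}(A)$ is not bijective.
\end{enumerate}
\end{thm}

We do not assume that $A$ is PI or that $A^x$ is noetherian. For a cyclic group $G$ of order $p$ acting faithfully in characteristic $p$, the theorem says that exactly one of two things happens: $A^G$ is noetherian and AS regular, or $A\#G\to\End_{A^G}(A)$ is bijective. Related regularity criteria for commutative local rings appear in \cite{KL,We}.

The main step is a classification of transvections. As with reflections, there is a second kind which one would not predict from polynomial rings.

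\begin{thm}[Theorem \ref{thm:classification}]\label{intro:B}
A transvection $x$ has exactly one nontrivial Jordan block on $A_1$, and one of the following holds.
\begin{enumerate}
\item \emph{(Classical)} The block is $v\mapsto u\mapsto 0$, and $A$ has basis $1,v,\dots,v^{n-1}$ over $A^x$.
\item \emph{(Mystic)} The block is $w\mapsto v\mapsto u\mapsto0$, the integer $n\geqslant4$ is even, and $A$ has basis $\{w^i,\,w^iv\mid 0\leqslant i<n/2\}$ over $A^x$.
\end{enumerate}
\end{thm}

Both kinds occur for each $T_n$ which the statement allows (Examples \ref{ex:classical} and \ref{ex:mystic}).

We then turn to $A^T$. In \cite{CGW}, the failure of Auslander's Theorem is detected by an endomorphism of negative degree. The next result shows that there is no other obstruction, provided that $g$ acts faithfully on the linear $x$-invariants. When $n$ is prime, this excludes only the case where $g$ fixes all of them.

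\begin{thm}[Theorem \ref{thm:auslander}]\label{intro:C}
Suppose that $T=T_n$ acts inner faithfully and homogeneously on $A$, and that $g$ has order $n$ on $A^x\cap A_1$. The following are equivalent:
\begin{enumerate}
\item the Auslander map $A\#T\to\End_{A^T}(A)$ is not bijective;
\item there is a nonzero right $A^T$-linear map $A\to A^T$ of negative degree;
\item $x$ is a transvection, or some eigenspace of $g$ on $A^x$ equals $aA^T$ with $0\neq a\in A_1$.
\end{enumerate}
If $A^T$ is noetherian and AS Gorenstein, then the Auslander map is bijective if and only if $A^T$ has the same Gorenstein parameter as $A$.
\end{thm}

The last sentence is our replacement for \cite[Conjecture 0.2]{CKWZ}. Our final result relates its hypothesis to the homological determinant. Here $u$ denotes an eigenvector of $g$ in the image of the highest power of $x$ which is nonzero on $A_1$.

\begin{thm}\label{intro:D}
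Suppose that $A$ is PI, that $T=T_n$ acts inner faithfully and homogeneously, and that $x$ is not a transvection. Set $c=d-\GKdim A^x/x^{n-1}(A)$.
\begin{enumerate}
\item \emph{(Proposition \ref{prop:codim})} We have $c\geqslant2$ if $x$ has at least two nontrivial Jordan blocks on $A_1$, or if some positive power of $u$ is normal in $A$.
\item \emph{(Theorem \ref{thm:gorenstein})} $A^x$ is AS Gorenstein if and only if it is AS Cohen--Macaulay and $c=2$. When $d=3$, it is enough that $c\geqslant2$.
\item \emph{(Theorem \ref{thm:watanabe})} If $c\geqslant2$, then $A^T$ is AS Gorenstein with parameter $\ell$ if and only if it is AS Cohen--Macaulay and $\hdet_A(g)=\omega^{-1}$.
\end{enumerate}
\end{thm}

So the homological determinant should be compared with the modular function of $T$, rather than with the counit. A correction of this kind is known for finite group schemes acting on polynomial rings \cite{Ha}; see also \cite{GJS}. It explains the condition $4k+3\equiv0$ which is found by calculation in \cite{CGW} (Example \ref{ex:downup}). The Cohen--Macaulay property is not automatic, even in characteristic $0$ (Example \ref{ex:koszul}).

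Two points are left open. We do not know whether the hypothesis on $g$ in Theorem \ref{intro:C} can be removed, or whether $c=1$ can occur in Theorem \ref{intro:D}.

\mbox{}\\
\noindent\textbf{Organisation of this paper.} Section 2 collects background material. In Section 3 we show that Auslander's Theorem holds for every Taft derivation which is not a transvection, and in Section 4 we classify the transvections. Section 5 treats $A^x$ in each of the two cases. Section 6 treats $A^T$ and ends with examples.

\section{Background and Preliminaries}

For a graded module $M$, we write $M(i)$ for the shift with $M(i)_j=M_{i+j}$, and $M^*$ for the graded dual. A connected graded algebra $R$ is \emph{AS Gorenstein} of dimension $e$ and parameter $m$ if, on each side, it has injective dimension $e$, and $\Ext^i_R(\kk,R)$ is $\kk(m)$ for $i=e$ and zero otherwise. It is \emph{AS regular} if its global dimension and GK dimension are also finite. It is \emph{AS Cohen--Macaulay} if the local cohomology $H^i_\fm(R)$ is nonzero for only one $i$.

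For $R$ noetherian and AS Gorenstein, a graded automorphism $g$ acts on the line $H^e_\fm(R)_{-m}$ by a scalar, whose inverse is the \emph{homological determinant} $\hdet_R(g)$. If $R$ is AS regular, then the expansion of the trace series $\Tr_R(g,t)$ in powers of $t^{-1}$ begins with $(-1)^e\hdet_R(g)^{-1}t^{-m}$ \cite[Section 2]{JZ}.

Our standing assumption that $A$ is \emph{Cohen--Macaulay} means that
\[
\min\{i\mid\Ext^i_A(M,A)\neq0\}+\GKdim M=\GKdim A
\]
for every nonzero finitely generated graded left or right module $M$. It follows that $\GKdim A=d$. The assumption holds for all noetherian PI AS regular algebras \cite{SZ}, and for the iterated Ore extensions in our examples \cite{LS}.

\begin{defn}
A finitely generated graded $A$-module $M$ is \emph{small} if $M=0$ or $\GKdim M\leqslant d-2$.
\end{defn}

Smallness depends only on the Hilbert series, and a small module $M$ has $\Hom_A(M,A)=\Ext^1_A(M,A)=0$. The next lemma is the multiplicity argument used for line modules in \cite{ATV}. The version for right modules holds by symmetry.

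\begin{lem}\label{lem:critical}
Let $0\neq u\in A_1$ and $S=A/Au$.
\begin{enumerate}
\item $S$ is not small and has no nonzero small submodule, and every proper graded quotient of $S$ is small.
\item A nonzero homogeneous map from $S$ to a module with no nonzero small submodule is injective.
\item $\Delta=\{a\in A\mid ua\in Au\}/Au$ is an Ore domain, as is each of its subalgebras, and $S$ is a torsion-free right $\Delta$-module.
\end{enumerate}
\end{lem}
\begin{proof}
A finite free resolution of a finitely generated graded module $M$ gives $\hilb_M=q_M\hilb_A$ with $q_M\in\mathbb Z[t^{\pm1}]$, and $\GKdim M$ is the order of the pole of $\hilb_M$ at $t=1$ \cite[Proposition 2.21]{ATV}. On modules of GK dimension less than $d$, the function $-q_M'(1)$ is therefore additive, takes non-negative integer values, and vanishes exactly on small modules. Its value on $S$ is $1$. The sequence $0\to A(-1)\to A\to S\to0$ shows that $\Hom_A(M,S)=0$ for small $M$. Hence the value on every nonzero graded submodule of $S$ is also $1$. This proves (1), and (2) follows.

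The elements of $\Delta$ are the endomorphisms of $S$, acting on the right. The nonzero homogeneous ones are injective by (2), and so all nonzero ones are. Finally, a domain of finite GK dimension is Ore.
\end{proof}

\begin{lem}\label{lem:powers}
If $J$ is a graded subspace of $A$ and $A/AJ$ is small, then $A/AJ^m$ is small for all $m\geqslant1$.
\end{lem}
\begin{proof}
The left ideal $AJ^m$ is generated by finitely many homogeneous $b\in J^m$, and $AJb\subseteq AJ^{m+1}$ for each of them. So $AJ^m/AJ^{m+1}$ is a quotient of a finite sum of shifts of $A/AJ$.
\end{proof}

\begin{lem}\label{lem:duality}
Let $R\subseteq A$ be a noetherian AS Gorenstein graded subalgebra with parameter $m$. Suppose that $A$ is finitely generated over $R$ on both sides and that $\Hom_R(A,R)\neq0$. Then $\Ext^i_R(A,R)=0$ for $i>0$, and the lowest degree in which $\Hom_R(A,R)$ is nonzero is $\ell-m$.
\end{lem}
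\begin{proof}
Let $e$ be the dimension of $R$. Local duality \cite{Ye} gives $\Ext^i_R(A,R)\cong H^{e-i}_\fm(A)^*(m)$. The local cohomology of $A$ is the same over $R$ as over $A$ \cite[Section 8]{AZ}, so it is concentrated in cohomological degree $d$, where its dual is $A(-\ell)$. Taking $i=0$ shows that $e=d$, and the claims follow.
\end{proof}

\section{Useful Identities and the Auslander Map}

Fix a Taft derivation $x$ of $A$, and write $N=A^x$. The notation $a\doteq b$ means that $a$ is a nonzero scalar multiple of $b$. We identify elements of $A$ with left multiplications, and use parentheses when an operator is applied to an element. Thus $xa=g(a)x+x(a)$, and the $q$-binomial theorem gives
\begin{equation}\label{eq:leibniz}
x^ma=\sum_{i=0}^m\binom{m}{i}_{\!\omega}(x^{m-i}g^i)(a)\,x^i\qquad(0\leqslant m<n).
\end{equation}
By the choice of $n$, all of these binomial coefficients are nonzero. For $0\leqslant i<n$, set
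\[
F_i=\ker x^{i+1},\qquad I_i=x^i(F_i)=N\cap x^i(A),\qquad I=I_{n-1}=x^{n-1}(A).
\]
The $F_i$ are graded $N$-bimodules with $F_0=N$ and $F_{n-1}=A$. The $I_i$ form a descending chain of $g$-stable graded ideals of $N$. If $a\in F_i$ and $b\in F_j$ with $i+j<n$, then \eqref{eq:leibniz} gives
\begin{equation}\label{eq:symbol}
ab\in F_{i+j}\qquad\text{and}\qquad x^{i+j}(ab)\doteq g^j(x^i(a))\,x^j(b).
\end{equation}
In particular, $I_1^{n-1}\subseteq I$.

Since $A$ is generated in degree one, there is a largest $r\geqslant1$ with $x^r(A_1)\neq0$. Choose $u\in x^r(A_1)$ with $u\neq0$ and $g(u)=\lambda u$, and choose linear forms
\[
v_r\mapsto\dots\mapsto v_2\mapsto v_1\mapsto u\mapsto0,
\]
where each arrow is $x$. We write $v=v_1$ and, if $r\geqslant2$, $w=v_2$. By \eqref{eq:symbol}, $x^i(v^i)\doteq u^i$ for $i<n$. Evaluating operators on $1,v,\dots,v^{n-1}$ in turn shows that $D=A\langle x\rangle$ has basis $1,x,\dots,x^{n-1}$ over $A$ on the left, and hence also on the right.

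By a \emph{Taft action} we mean an inner faithful homogeneous action of $T=T_n$. In that case $D$ is the subring of $A\#T$ generated by $A$ and $x$. For an $n$th root of unity $\nu$, we then write $e_\nu=\frac1n\sum_i\nu^{-i}g^i$ and $N_\nu=e_\nu(N)$. We reserve the letter $\nu$ for this use, to avoid confusion with the grading. The integral of $T$ is $e_1x^{n-1}=x^{n-1}e_\omega$.

\begin{lem}\label{lem:finite}
Let $R$ be $N$ or, for a Taft action, $A^T$. If $R$ is noetherian, then $A$ is finitely generated over $R$ on both sides.
\end{lem}
\begin{proof}
The map $x^i$ identifies $F_i/F_{i-1}$ with $I_i$, up to a twist by $g^i$ on the left. This settles the case $R=N$. If $0\neq b\in N_\nu$, then multiplication by $b^{n-1}$ on either side embeds $N_\nu$ in $A^T$. So $N$ is finite over $A^T$ when the latter is noetherian, and the first case applies.
\end{proof}

For smash products, the following criterion is due to \cite{BHZ} in the semisimple case and \cite{CLW} in general. We need it for $D$ as well, so we include a proof.

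\begin{lem}\label{lem:pertinency}
Let $(E,\tau,R)$ be $(D,x^{n-1},N)$ or, for a Taft action, $(A\#T,e_1x^{n-1},A^T)$. Then $A\tau A$ is an ideal of $E$. If $E/A\tau A$ is small, then the Auslander map $E\to\End_R(A)$ is bijective.
\end{lem}
\begin{proof}
Write $C=A\tau A$. For $y\in E$ and $a\in A$, we have $ya\tau=y(a)\tau$ and $\tau ax=-\tau\,x(g^{-1}(a))$. In the second case, we also have $\tau ag=\omega\tau g^{-1}(a)$. So $C$ is an ideal.

Suppose that $E/C$ is small. As $E$ is a free right $A$-module, $\Hom_A(E/C,E)=\Ext^1_A(E/C,E)=0$. If $y\in E$ acts as zero on $A$, then $yC=0$, and so $y=0$. We may therefore regard $E$ as a subring of $\End_R(A)$.

Let $\phi\in\End_R(A)$. Since $\tau(A)\subseteq R$, we have $\phi a\tau=\phi(a)\tau$. Thus left multiplication by $\phi$ is a right $A$-linear map $C\to E$, and it extends to a right $A$-linear map $f\colon E\to E$. The endomorphism $\eta=\phi-f(1)$ kills the ideal $A\cap C$ of $A$, which is nonzero because $E/C$ is small. This ideal is stable under $g$ and $x$, so it contains a nonzero element of $N$. In the second case we may take this to be an eigenvector of $g$, and pass to its $n$th power. In either case we obtain $0\neq b\in R\cap C$. Then $\eta(a)b=\eta(ab)=0$ for all $a\in A$, so $\phi=f(1)\in E$.
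\end{proof}

\begin{prop}\label{prop:ramified}
The module $D/Ax^{n-1}A$ fails to be small if and only if $x$ is a transvection. In this case $I\subseteq Au$, for the element $u$ chosen above.
\end{prop}
\begin{proof}
Write $C=Ax^{n-1}A$. Evaluation at $1$ maps $D/C$ onto $A/AI$. If $x$ is a transvection, then $A/AI$ is not small by Lemma \ref{lem:critical}, so neither is $D/C$.

Conversely, suppose that $D/C$ is not small, and let $L$ be its largest small left $A$-submodule. Then $L+xL$ is again a small $A$-submodule, so $L$ is a $D$-submodule. The quotient $M=(D/C)/L$ is nonzero, has no nonzero small submodule, and satisfies $x^{n-1}M=0$.

Let $m\leqslant n-2$ be the largest integer with $x^mM\neq0$, and choose a homogeneous $s\in M$ with $s'=x^ms\neq0$. Since $x^2(v)=0$ and $x^{m+1}s=0$, only one term of \eqref{eq:leibniz} survives in
\[
0=x^{m+1}(vs)\doteq us'.
\]
Hence $a\mapsto as'$ defines a nonzero map $A/Au\to M$, which is injective by Lemma \ref{lem:critical}. The left ideal $Au$ is stable under $x$, and our map commutes with $x$ because $xs'=0$. So $x^{n-1}$ kills $A/Au$, which says that $I\subseteq Au$.
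\end{proof}

\section{Classification of Transvections}

In this section $x$ is a transvection, so that $I\subseteq Au$. We write $S=A/Au$ and let $\Delta\subseteq S$ be the domain of Lemma \ref{lem:critical}. Our strategy is to find a basis for $S$ and lift it to $A$. We use repeatedly that $x^i(au)=x^i(a)u$, and hence that $F_i\cap Au=F_iu$.

\begin{lem}\label{lem:normal}
We have $I_1=Nu=uN$, and $F_i=N\oplus v_1N\oplus\dots\oplus v_iN$ for $i\leqslant r$. In particular, $x$ has only one nontrivial Jordan block on $A_1$.
\end{lem}
\begin{proof}
We have $u\in I_1$. If $AI_1$ strictly contained $Au$, then $A/AI_1$ would be small. By Lemma \ref{lem:powers} and the inclusion $I_1^{n-1}\subseteq I\subseteq Au$, the module $S$ would be small too, which is false. So $I_1\subseteq N\cap Au=Nu$, and $I_1=Nu$. As $I_1$ is an ideal, $uN\subseteq Nu$, and equality holds because the Hilbert series agree.

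For $1\leqslant i\leqslant r$, we have $u=x^i(v_i)\in I_i\subseteq I_1$. Hence $I_i=uN$ and $F_i=F_{i-1}\oplus v_iN$. The last claim follows from $A_1\subseteq F_r$.
\end{proof}

It follows that $\Nb=N/Nu$ is a subalgebra of $\Delta$. It is thus an Ore domain, and we may speak of the ranks of right $\Nb$-modules. Let $S_i$ denote the image of $F_i$ in $S$.

\begin{lem}\label{lem:rank}
The module $S_i$ has rank $i+1$ over $\Nb$. In particular, $S$ has rank $n$.
\end{lem}
\begin{proof}
The map $x^i$ identifies $S_i/S_{i-1}$ with $I_i/I_iu$. Write $I_i=u^jJ$ with $j$ as large as possible. Since $u$ is normal in $N$, the set $J$ is an ideal of $N$ not contained in $Nu$, and $I_i/I_iu\cong J/Ju$. The natural map $J/Ju\to\Nb$ is nonzero. Its kernel $(J\cap Nu)/Ju$ is killed by the ideal $u^{-1}Ju$, whose image in $\Nb$ is nonzero. So $J/Ju$ has rank $1$.
\end{proof}

The next lemma bounds the size of the Jordan block by a parity argument.

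\begin{lem}\label{lem:parity}
We have $r\leqslant2$, and $r$ divides $n$. The subspace $\Gamma=S_{r-1}$ is a subalgebra of $\Delta$, over which $S$ has rank $n/r$. Moreover, the element $y=v_r$ satisfies
\begin{equation}\label{eq:commute}
F_{r-1}\,y\subseteq F_{r-1}+yF_{r-1}.
\end{equation}
\end{lem}
\begin{proof}
If $r=1$, then $\Gamma=\Nb$, and \eqref{eq:commute} holds because $Nv\subseteq F_1=N+vN$. Suppose that $r\geqslant2$.

Both $uv=\lambda^{-1}x(uw)$ and $vu=x(wu)$ lie in $x(A)$, and $uv-\lambda vu$ is killed by $x$. So $uv-\lambda vu\in I_1=Nu$, which shows that the image of $v$ lies in $\Delta$. By \eqref{eq:symbol}, we have $x^2(v^2)\doteq u^2=x^2(wu)$, so $v^2\in F_1+Au$. Together with $Nv\subseteq F_1$, this shows that $S_1=\Nb\oplus v\Nb$ is a subalgebra of $\Delta$.

If $0\neq\gamma\in S_1$, then $\gamma S_1$ has rank $2$ over $\Nb$, so it meets $\Nb$ nontrivially. Hence a torsion right $S_1$-module is also torsion over $\Nb$. It follows that the rank over $\Nb$ of any right $S_1$-module is twice its rank over $S_1$. Applying this to $S$ shows that $n$ is even. As $n>r$, we have $n\geqslant4$.

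Suppose that $r\geqslant3$. Then $x^3(wv)\doteq u^2=x^3(v_3u)$, so $wv\in F_2+Au$. Therefore $S_2=S_1+w\Nb$ is a right $S_1$-submodule of $S$. This is impossible, since $S_2$ has rank $3$ over $\Nb$. Hence $r=2$.

Finally, $x^3(vw)\doteq u^2\doteq x^3(wv)$, so $vw\in F_2+\kk wv$. Since $Nw\subseteq F_2=F_1+wN$, we obtain $vNw\subseteq vF_1+vwN\subseteq F_2+wvN$. Thus $F_1w\subseteq F_2+wvN=F_1+wF_1$.
\end{proof}

\begin{thm}\label{thm:classification}
Let $x$ be a transvection. Then $x$ has exactly one nontrivial Jordan block on $A_1$. Either it has size $2$, or it has size $3$ and $n\geqslant4$ is even. In the first case, set $y_i=v^i$. In the second, set $y_{2i}=w^i$ and $y_{2i+1}=w^iv$. Then $y_0,\dots,y_{n-1}$ is a basis for $A$ as a right and as a left $A^x$-module.
\end{thm}
\begin{proof}
Only the last statement remains to be proved. We first show that the images of $1,y,\dots,y^{n/r-1}$ in $S$ are independent over $\Gamma$. Set $P_m=\sum_{i<m}y^i\Gamma\subseteq S$. By induction from \eqref{eq:commute}, we have $F_{r-1}y^i\subseteq\sum_{k\leqslant i}y^kF_{r-1}$. As $\Gamma$ is a ring, this gives $F_{r-1}P_m\subseteq P_m$. Since $A_1\subseteq F_{r-1}+\kk y$, we deduce that $A_1P_m\subseteq P_{m+1}$.

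Let $m\geqslant1$ be the least integer for which $1,y,\dots,y^m$ are dependent, and set
\[
S'=\{s\in S\mid s\gamma\in P_m\text{ for some }0\neq\gamma\in\Gamma\}.
\]
This is a $\Gamma$-submodule of rank $m$ which contains $P_{m+1}$, and $S/S'$ is torsion-free. Hence $A_1S'\subseteq S'$. Since $1\in S'$ and $A$ is generated in degree one, $S'=S$, and so $m=n/r$.

It follows that the images of $y_0,\dots,y_{n-1}$ are independent over $\Nb$. In other words, $P=\sum_{i<n}y_iN$ satisfies $P\cap Au=Pu$. So if $au\in P$, then $a\in P$.

By \eqref{eq:symbol}, we have $y_i\in F_i$ and $x^i(y_i)\doteq u^{\deg y_i}$. If $a\in F_i$, then $x^i(a)u^{\deg y_i}\in u^{\deg y_i}N$ by normality, and so $au^{\deg y_i}\in y_iN+F_{i-1}$. By induction on $i$, every $a\in A$ has $au^k\in P$ for some $k$. Therefore $A=P$.

Applying the powers of $x$ now shows that the sum defining $P$ is direct, and that $I_i=u^{\deg y_i}N=Nu^{\deg y_i}$. Since $x^i(by_i)=g^i(b)x^i(y_i)$ for $b\in N$, the element $y_i$ freely generates $F_i/F_{i-1}$ on the left as well.
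\end{proof}

\begin{example}\label{ex:classical}
Let $A=\kk[u,v]$, with $g(u)=u$, $g(v)=\omega^{-1}v$, $x(v)=u$, and $x(u)=0$. Then $x(A)\subseteq Au$, so $x$ is a classical transvection. Here $A^x=\kk[u,v^n]$.
\end{example}

\begin{example}\label{ex:mystic}
Let $\omega$ be a primitive $n$th root of unity with $n\geqslant3$. Let $A$ be the iterated Ore extension generated by $u,v,w$ with relations
\[
vw-\omega wv,\qquad uw-wu+(1-\omega)v^2,\qquad uv-\omega vu.
\]
Let $g$ scale $u,v,w$ by $\omega,1,\omega^{-1}$, respectively, and let $x$ act by $w\mapsto v\mapsto u\mapsto0$. In the free algebra, $x$ sends each relation to the next and kills the last, so this defines a Taft action.

Suppose that $n$ is even. We have $x(w^i)=(1+\omega^{-2}+\dots+\omega^{-2(i-1)})vw^{i-1}$, so $w^{n/2}\in N$. Also $(1+\omega)uw-\omega^2v^2\in N$. Using these two invariants to reduce the monomials $u^av^bw^i$, we see that $A$ is spanned over $N$ on the left by the $v^bw^i$ with $b\leqslant1$ and $i<n/2$. Hence $I=Nu^{n/2}$, and $x$ is a mystic transvection.

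If $n$ is odd, then $x$ is not a transvection, by Theorem \ref{thm:classification}.
\end{example}

Tensoring either example with a generic quantum plane, on which $T$ acts trivially, gives transvections of algebras which are not PI.

\section{The subring of \texorpdfstring{$x$}{x}-invariants}

\subsection{The case when \texorpdfstring{$x$}{x} is a transvection}

Write $j=\deg y_{n-1}$. Thus $j=n-1$ for a classical transvection, and $j=n/2$ for a mystic one.

\begin{prop}\label{prop:regular}
If $x$ is a transvection, then $A^x$ is a noetherian AS regular algebra of dimension $d$ and parameter $\ell+j$. In the classical and mystic cases, respectively, its Hilbert series is
\[
\frac{1-t}{1-t^n}\hilb_A(t)\qquad\text{and}\qquad\frac{(1-t)^2}{(1-t^2)(1-t^{n/2})}\hilb_A(t).
\]
For a Taft action, $\hdet_{A^x}(g)=\omega\lambda^j\hdet_A(g)$.
\end{prop}
\begin{proof}
By Theorem \ref{thm:classification}, $A$ is free of rank $n$ over $N$ on both sides. So $N$ is noetherian and has the stated Hilbert series. Applying $A\otimes_N-$ to the minimal resolution of ${}_N\kk$ gives the minimal resolution of the $n$-dimensional module $A\otimes_N\kk$, which has length $d$. Hence $N$ has global dimension $d$. Moreover,
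\[
\Ext^i_N(\kk,N)\otimes_NA\cong\Ext^i_A(A\otimes_N\kk,A).
\]
The right-hand side is zero for $i\neq d$. For $i=d$, it has dimension $n$ and top degree $-\ell$. So $\Ext^d_N(\kk,N)\cong\kk(\ell+j)$, and the same argument applies on the other side.

For a Taft action we may choose the $v_i$ to be eigenvectors of $g$, so that $g(y_i)=\lambda_iy_i$ for some scalars $\lambda_i$. Then $\Tr_A(g,t)=\Tr_N(g,t)\sum_i\lambda_it^{\deg y_i}$. Comparing leading terms in $t^{-1}$ gives $\hdet_N(g)=\lambda_{n-1}\hdet_A(g)$. Finally, $x^{n-1}(y_{n-1})\doteq u^j$ gives $\lambda_{n-1}=\omega\lambda^j$.
\end{proof}

We can now prove our main result.

\begin{thm}\label{thm:dichotomy}
Conditions \emph{(1)--(6)} of Theorem \ref{intro:A} are equivalent.
\end{thm}
\begin{proof}
Proposition \ref{prop:regular} gives (1)$\Rightarrow$(2). Suppose that (2) holds. By Lemma \ref{lem:finite}, $A$ is finite over $N$, and $x^{n-1}$ is a nonzero element of $\Hom_N(A,N)$. So Lemma \ref{lem:duality} gives $\Ext^i_N(A,N)=0$ for $i>0$. As $A$ has finite projective dimension over $N$, it is free, which is (3).

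If (3) holds, then $A$ has a homogeneous basis over $N$, and this must contain a nonzero scalar. So (3)$\Rightarrow$(4). Suppose that (4) holds and that a projection of $A$ onto $N$ lies in $D$. Its component of degree zero lies in $\kk[x]$ and fixes $1$, so is invertible. But this component has image in $N\neq A$, which is absurd. So (4)$\Rightarrow$(6).

Lemma \ref{lem:pertinency} and Proposition \ref{prop:ramified} give (6)$\Rightarrow$(1). Finally, if (1) holds, then taking the coefficient of $y_{n-1}$ is an $N$-linear map $A\to N$ of degree $-j$. So (1)$\Rightarrow$(5), and (5)$\Rightarrow$(6) because $D$ is non-negatively graded.
\end{proof}

\begin{cor}
If $x$ has two nontrivial Jordan blocks on $A_1$, or a block of size at least $4$, or a block of size $3$ with $n$ odd, then $A\langle x\rangle=\End_{A^x}(A)$.
\end{cor}

\subsection{The case when \texorpdfstring{$x$}{x} is not a transvection}\label{sec:PI}

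In this subsection we assume that $A$ is PI, and that $x$ comes from a Taft action and is not a transvection.

By \cite{SZ}, $A$ is a maximal order which is finite over its centre, so the centre is an integrally closed affine domain. Etingof \cite{Et} proved that such an algebra is integral over its central invariants, for any action of a finite-dimensional Hopf algebra. By Noether normalisation, $A$ is thus finite over a central graded polynomial subalgebra $Z\subseteq A^T$ in $d$ variables.

Let $K$ be the graded canonical module of $Z$. For a finitely generated graded $Z$-module $M$, write
\[
\mathsf E^i(M)=\Ext^i_Z(M,K)\cong H^{d-i}_\fm(M)^*,\qquad M^\vee=\mathsf E^0(M).
\]
We use the following standard consequences of local duality. A graded algebra $R$ with $Z\subseteq R\subseteq A$ is AS Cohen--Macaulay if and only if it is free over $Z$. It is AS Gorenstein with parameter $m$ if and only if, in addition, its \emph{canonical module} $R^\vee$ is isomorphic to $R(-m)$ as a right $R$-module. In particular, $A$ is free over $Z$, and $A^\vee=eA$ for some $e$ of degree $\ell$, where $(ea)(b)=e(ab)$. This generator satisfies $e\circ g=\hdet_A(g)^{-1}e$. It also satisfies $e\circ x=0$, since $x$ acts nilpotently on the line $\kk e$.

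Recall that $c=d-\GKdim N/I$. As $I\neq0$, we have $c\geqslant1$.

\begin{prop}\label{prop:codim}
If $x$ has at least two nontrivial Jordan blocks on $A_1$, or if $u^h$ is normal in $A$ for some $h\geqslant1$, then $c\geqslant2$.
\end{prop}
\begin{proof}
Suppose that $c=1$. Choose a graded prime $\fp\supseteq I$ of $N$ with $\GKdim N/\fp=d-1$. Then $I_1\subseteq\fp$, and $\fp\cap Z=(\pi)$ for some homogeneous prime element $\pi$.

The number of nontrivial blocks is the dimension of $U=I_1\cap A_1$. Let $0\neq a\in U$. If $ba\in Z$ with $b\in A$, then $x(b)a=0$, so $b\in N$ and $ba\in\fp$. Thus the annihilator of $A/Aa$ in $Z$ is contained in $(\pi)$. It is nonzero, and it is prime by Lemma \ref{lem:critical}, so it equals $(\pi)$. Hence the determinant over $Z$ of right multiplication by $a$ on $A$ has the form $f(a)\pi^k$, with $f(a)\in\kk^\times$. This determinant has degree $\operatorname{rank}_ZA$, so $k$ does not depend on $a$. Therefore $f$ is a homogeneous polynomial of positive degree on $U$ with no nontrivial zero, which forces $\dim U=1$.

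Now suppose that $u^h$ is normal in $A$. Applying $x$ to an equation $u^ha=a'u^h$ shows that $u^h$ is normal in $N$. Let $J$ be the prime radical of the ideal $Nu^h$. Then $J\subseteq\fp$, and some power of $J$ lies in $Nu^h$. Write $J=J'u^k$ with $J'\subseteq N$ and $k$ as large as possible. Then $J'\not\subseteq Au$, while $J'u\subseteq J'$ and $u^{h-k}\in J'$. Lemmas \ref{lem:critical} and \ref{lem:powers}, applied to $J'+\kk u$, show that $A/AJ'\cong Au^k/AJ$ is small, up to a shift. We must have $k\geqslant1$, since otherwise Lemma \ref{lem:powers} would make $A/Au^h$ small.

Right multiplication by a homogeneous $b\in N$ induces a map $Au^k/AJ\to A/Au^k$. The target is filtered by shifts of $A/Au$, so it has no nonzero small submodule, and the map is zero. Thus $u^kb\in N\cap Au^k=Nu^k$. So $u^k$ is normal in $N$, and it follows that $J=Nu^k$.

The ring $N/J$ is semiprime, and $\fp/J$ is a minimal prime of it for reasons of dimension. The annihilator $\mathfrak b$ of $\fp/J$ is therefore a nonzero ideal, and $\mathfrak bu=u\mathfrak b=0$. The equation $\mathfrak bu=0$ gives $\mathfrak b\subseteq Nu^{k-1}/J$. If $k\geqslant2$, then $\mathfrak b^2=0$, which is impossible. So $k=1$, and $N/J\subseteq\Delta$ is a domain. Hence $I\subseteq\fp=Nu$, and $x$ is a transvection, contrary to our assumption.
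\end{proof}

The bound $c\leqslant2$ below comes from the depth argument familiar in modular invariant theory \cite{ES}.

\begin{thm}\label{thm:gorenstein}
Under the assumptions of this subsection, the following hold.
\begin{enumerate}
\item If $c\geqslant2$, then $N^\vee$ is a free right $N$-module on a generator $f$ of degree $\ell$, and $f\circ g=(\omega\hdet_A(g))^{-1}f$.
\item If $N$ is AS Cohen--Macaulay, then $c\leqslant2$.
\item $N$ is AS Gorenstein if and only if it is AS Cohen--Macaulay and $c=2$. Its parameter is then $\ell$, and $\hdet_N(g)=\omega\hdet_A(g)$.
\item If $d=3$ and $c\geqslant2$, then $N$ is AS Gorenstein.
\end{enumerate}
\end{thm}
\begin{proof}
Set $M=A/x(A)$ and $L=\ker(x^{n-1})/x(A)$. There are exact sequences of $Z$-modules
\begin{equation}\label{eq:sequences}
0\to N\to A\xrightarrow{\ x\ }A\to M\to0,\qquad 0\to L\to M\xrightarrow{x^{n-1}}I\to0.
\end{equation}
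Let $\mathfrak q$ be a prime of $Z$ with $I_{\mathfrak q}=N_{\mathfrak q}$. Then $x^{n-1}(b)=1$ for some $b\in A_{\mathfrak q}$, so $A_{\mathfrak q}=\bigoplus_{i<n}x^i(b)N_{\mathfrak q}$ and $L_{\mathfrak q}=0$. Thus the support of $L$ has codimension at least $c$. In particular, $L$ is the torsion submodule of $M$, and $I^\vee=M^\vee$.

(1) Since $e\circ x=0$, we have $e(a\,x(b))=-e\big(x(g^{-1}(a))\,b\big)$. So the dual map $x^\vee$ sends $ea$ to $-e\,x(g^{-1}(a))$. Its kernel is $M^\vee=eN$, and its cokernel is isomorphic to $M(-\ell)$. We obtain an injection
\[
\rho\colon N^\vee\to I^\vee=eN,\qquad\phi\mapsto\phi\circ x^{n-1},
\]
which satisfies $\rho(\phi b)=\rho(\phi)g(b)$ for $b\in N$. It is dual to the inclusion $I\subseteq N$, so it is bijective if and only if $c\geqslant2$. In that case, $f=\rho^{-1}(e)$ freely generates $N^\vee$. The formula for $f\circ g$ follows from $gx^{n-1}=\omega^{-1}x^{n-1}g$.

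(2) If $N$ is free over $Z$, then $M$ has projective dimension at most $2$, so its associated primes have height at most $2$. The submodule $L$ is nonzero, as it contains the class of $1$. Hence $c\leqslant2$.

(3) Suppose that $N$ is AS Gorenstein. By Theorem \ref{thm:dichotomy}, the lowest degree in $\Hom_N(A,N)$ is $0$, so $N$ has parameter $\ell$ by Lemma \ref{lem:duality}. Then $N^\vee$ is nonzero in degree $\ell$, so $\rho$ is onto and $c\geqslant2$. All of the claims now follow from (1) and (2).

(4) The module $\mathsf E^1(\operatorname{coker}x^\vee)$ is the kernel of $M\to M^{\vee\vee}$, which is $L$. So $\mathsf E^1(M)\cong L(-\ell)$ lives in positive degrees. Since $\mathsf E^1(N/I)=0$ and $L^\vee=0$, there are degree-preserving injections
\[
\mathsf E^1(N)\hookrightarrow\mathsf E^1(I)\hookrightarrow\mathsf E^1(M).
\]
On the other hand, \eqref{eq:sequences} gives $\mathsf E^1(N)\cong\mathsf E^3(M)\cong H^0_\fm(M)^*$, which lives in non-positive degrees. So $\mathsf E^1(N)=0$. As $N$ is a second syzygy over $Z$, it has projective dimension at most $1$, and it is therefore free. Now apply (1).
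\end{proof}

\section{Properties of the invariant ring \texorpdfstring{$A^T$}{A T}}

Throughout this section we consider a Taft action, and write $R=A^T$.

\subsection{The Auslander map}

We do not assume here that $A$ is PI.

\begin{thm}\label{thm:auslander}
Suppose that $g$ has order $n$ on $A^x\cap A_1$. Then conditions \emph{(1)--(3)} of Theorem \ref{intro:C} are equivalent. If $A^T$ is noetherian and AS Gorenstein, then its parameter is at least $\ell$, with equality if and only if the Auslander map is bijective.
\end{thm}
\begin{proof}
(3)$\Rightarrow$(2). If $x$ is a transvection, take the coefficient of $y_{n-1}$ and then apply $e_1$. This is a nonzero $R$-linear map $A\to R$ of degree $-j$. If instead $N_\nu=aR$ with $0\neq a\in A_1$, then $b\mapsto a^{-1}e_\nu x^{n-1}(b)$ is a right $R$-linear map $A\to R$ of degree $-1$. It is nonzero because $x^{n-1}(v^{n-1}ua)\doteq u^na\in N_\nu$.

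(2)$\Rightarrow$(1). This holds because $A\#T$ is non-negatively graded.

(1)$\Rightarrow$(3). Write $E=A\#T$ and $\tau=x^{n-1}e_\omega$. By Lemma \ref{lem:pertinency}, $E/A\tau A$ is not small. Let $M$ be its quotient by its largest small right $A$-submodule. As in Proposition \ref{prop:ramified}, $M$ is a nonzero right $E$-module with no nonzero small submodule, and $M\tau=0$.

If $Mx^{n-1}=0$, then $M$ is a finitely generated module over $D/Ax^{n-1}A$, which is therefore not small. In this case $x$ is a transvection by Proposition \ref{prop:ramified}.

Otherwise, $M'=Mx^{n-1}$ is nonzero and is stable under right multiplication by $g$ and by $N$. Let $\Sigma$ be the set of eigenvalues of $g$ on $M'$. It is a nonempty set of $n$th roots of unity, and $\omega\notin\Sigma$ because $M'e_\omega=0$. By hypothesis, the eigenvalues of $g$ on $N\cap A_1$ generate the group of all $n$th roots of unity. So there are $\sigma\in\Sigma$ and $0\neq a\in N_\nu\cap A_1$ with $\sigma\nu^{-1}\notin\Sigma$.

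Choose a nonzero homogeneous $s\in M'$ with $sg=\sigma s$. For any $b\in N_\nu$, the element $sb\in M'$ satisfies $sbg=\sigma\nu^{-1}sb$, so $sb=0$. In particular $sa=0$, and Lemma \ref{lem:critical} shows that the resulting map $A/aA\to M$ is injective. Hence $N_\nu\subseteq aA$. If $ab\in N_\nu$, then applying $x$ and $g$ shows that $b\in R$. So $N_\nu=aR$.

Finally, suppose that $R$ is noetherian and AS Gorenstein with parameter $m$. The map $\tau\colon A\to R$ has degree zero, and $\tau(v^{n-1}u)\doteq u^n\neq0$. By Lemmas \ref{lem:finite} and \ref{lem:duality}, we have $\ell-m\leqslant0$, and the inequality is strict exactly when (2) holds.
\end{proof}

\subsection{The Gorenstein property}

When $x$ is a transvection, $A^T$ is the invariant ring of a cyclic group acting on the AS regular algebra $A^x$. So Proposition \ref{prop:regular} and \cite[Lemma 3.1 and Theorem 3.3]{JZ} give the following.

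\begin{cor}
If $x$ is a transvection, then $A^T$ is noetherian and AS Cohen--Macaulay. If also $\omega\lambda^j\hdet_A(g)=1$, then it is AS Gorenstein.
\end{cor}

In the remaining case, we have a version of Watanabe's Theorem.

\begin{thm}\label{thm:watanabe}
Suppose that $A$ is PI, that $x$ is not a transvection, and that $c\geqslant2$. Set $\nu=(\omega\hdet_A(g))^{-1}$. Then the canonical module of $A^T$ is isomorphic to $N_\nu(-\ell)$ as a right module. In particular, $A^T$ is AS Gorenstein with parameter $\ell$ if and only if it is AS Cohen--Macaulay and $\hdet_A(g)=\omega^{-1}$.
\end{thm}
\begin{proof}
Since $R=e_1(N)$, the module $R^\vee$ consists of those $\phi\in N^\vee$ with $\phi\circ g=\phi$. By Theorem \ref{thm:gorenstein}, we have $N^\vee=fN$, and $(fb)\circ g=\nu f g^{-1}(b)$ for $b\in N$. So $R^\vee=fN_\nu$. This is nonzero in degree $\ell$ only if $\nu=1$, and in that case it is isomorphic to $R(-\ell)$.
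\end{proof}

\begin{example}\label{ex:downup}
Consider the actions on down-up algebras in \cite{CGW}, whose notation we use. Here $A$ is PI, $d=3$, $\ell=4$, $\lambda=\omega^{k+1}$, and $\hdet_A(g)=\omega^{4k+2}$. The element $z=vu-\omega^{-(k+1)}uv$ is normal and lies in $A^x$.

If $\sqrt\omega$ has order $n$, then $v^n\in A^x$. The PBW basis gives $A=\sum_{i<n}A^xv^i$, so $x$ is a classical transvection. Proposition \ref{prop:regular} gives $\hdet_{A^x}(g)=\omega^{3k+2}$.

If $\sqrt\omega$ has order $2n$, then $x^{n-1}(v^{2n-2})\doteq z^{n-1}$ by \cite[Section 5.2]{CGW}. This does not lie in $Au$, so $x$ is not a transvection. As $u^{2n}$ is central, Proposition \ref{prop:codim} and Theorem \ref{thm:gorenstein} show that $A^x$ is AS Gorenstein with parameter $4$, and that $\hdet_{A^x}(g)=\omega^{4k+3}$. Its summand $A^T$ is AS Cohen--Macaulay. So $A^T$ is AS Gorenstein with parameter $4$ exactly when $4k+3\equiv0\pmod n$. For such $k$, the root of unity $\lambda$ is primitive, and Theorem \ref{thm:auslander} shows that the Auslander map for $T$ is bijective.
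\end{example}

\begin{example}\label{ex:koszul}
Let $\kk$ have characteristic $0$, let $n=2$, and let
\[
A=\kk[u_1,\dots,u_m]\otimes\kk_{-1}[v_1,\dots,v_m].
\]
Let $g$ fix each $u_i$ and negate each $v_i$, and let $x(v_i)=u_i$ and $x(u_i)=0$. Then $(A,x)$ is the Koszul complex on $u_1,\dots,u_m$ over $Z=\kk[u_1,\dots,u_m,v_1^2,\dots,v_m^2]$. Hence $A^x/x(A)=\kk[v_1^2,\dots,v_m^2]$, and $c=m$.

For $m=1$, the map $x$ is a transvection. For $m=2$, the cycles are free over $Z$, so $A^x$ is AS Gorenstein, but it is not regular. For $m\geqslant3$, the ring $A^x$ is not AS Cohen--Macaulay, by Theorem \ref{thm:gorenstein}. The ring $A^T$ is the sum of the modules of cycles of even homological degree. For $m\geqslant4$, the $2$-cycles have projective dimension $m-3$ over $Z$, so $A^T$ is not AS Cohen--Macaulay either.
\end{example}

\begin{rem}
Theorem \ref{intro:A} is false if $A$ is not generated in degree one. Take $m=2$ in Example \ref{ex:koszul}, adjoin a central invariant variable $s$ of degree $1$, and give the $v_i$ degree $2$. Then $sx$ is a Taft derivation, and $x$ is an endomorphism of degree $-1$ over its ring of invariants. However, that ring is a polynomial extension of the original $A^x$, and so is not regular.
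\end{rem}

\end{document}
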